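\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem{Exs}[Lemma]{Examples}
\newtheorem{Rem}[Lemma]{Remark}
\newcommand{\row}[2]{#1^{1\times #2}}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Projective modules and completions]{Reconstructing projective modules\\ from a completion of the ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbera and P\v r\'\i hoda proved that projective modules lift modulo the trace ideal of a projective module. We extend their theorem, over any ring, from one ideal to a descending chain of ideals. The completion takes the place of the factor ring. We also prove a uniqueness theorem for the liftings.

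It follows that a countably generated projective module $P$ over any noetherian ring is determined by the filter of ideals $I$ with $P/PI$ finitely generated, together with the extension of $P$ to the completion at this filter. We determine exactly which such pairs occur. No assumption on the Krull dimension is made. The inverse system of finitely generated factors $P/PI$ always determines $P\oplus P$, but an example shows that it need not determine $P$.
\end{abstract}

\maketitle

Over a noetherian ring, the traces of projective modules are exactly the idempotent ideals, by a theorem of Whitehead \cite{Wh}. P\v r\'\i hoda \cite{fair} built on this fact, and on Bass' theorem on big projective modules \cite{Bass}, to classify a large class of countably generated projective modules $P$. Let $\I(P)$ be the set of ideals $I$ such that $P/PI$ is finitely generated. If $\I(P)$ has a least element $I$, then $P$ is called fair sized. Over a noetherian ring such a module is determined by the pair $(I,P/PI)$, and every pair formed by an idempotent ideal and a finitely generated projective module over the factor ring occurs.

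The existence half of this result was extended to all rings by Herbera and P\v r\'\i hoda \cite[Theorem~3.1 and Corollary~3.2]{HP}: if $I$ is the trace of a projective right $R$-module, every projective right $R/I$-module lifts to a projective $R$-module. The uniqueness half was extended in \cite{HPW}. These results account for all countably generated projective modules over right noetherian PI-rings \cite{AHP}. They do not do so over every noetherian ring, since uncountably many modules that are not fair sized were constructed over FCR-algebras in \cite[Theorem~7.3]{HP}.

In this paper the trace ideal is replaced by a chain of ideals $I_1\supseteq I_2\supseteq\cdots$, and $R/I$ is replaced by $S=\varprojlim R/I_n$. We define \emph{trace chains} and \emph{big} projective $S$-modules. In Theorem~\ref{lifting} we prove that, for a trace chain in any ring, every big $S$-module has the form $P\otimes_RS$ with $P$ projective. A constant chain is a trace chain exactly when its term is the trace of a projective module, and then every countably generated projective $S$-module is big. So the lifting theorem of \cite{HP} is the constant case. The corresponding uniqueness statement is Theorem~\ref{unique}.

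In section~\ref{noeth} we use these results to remove the hypothesis of fair size from P\v r\'\i hoda's classification. Let $R$ be any noetherian ring, and let $S$ be its completion at $\I(P)$. Theorem~\ref{classification} shows that $(\I(P),P\otimes_RS)$ is a complete invariant of $P$, and it gives the exact range of this invariant.

One would like to replace $P\otimes_RS$ by the inverse system of the finitely generated modules $P/PI$, $I\in\I(P)$. This can be done after adding a suitable summand, and the inverse system determines $P^r$ for every $r\ge2$ (Corollary~\ref{stable}). It cannot be done for $r=1$. In section~\ref{example} we construct a noetherian domain with $2^{\aleph_0}$ non-isomorphic projective modules that have the same filter and isomorphic inverse systems. Finally, section~\ref{fcr} makes the classification explicit for a class of modules over noetherian FCR-algebras.

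The lifting is built as a direct limit with auxiliary rows that absorb errors, an idea taken from \cite{Wh,fair,HP}. The uniqueness proof is a back-and-forth argument with elementary automorphisms like those in the Whitehead lemma of $K$-theory. The maximality argument in Proposition~\ref{room} goes back to \cite{Bass}.

\section{A descending chain of ideals}

Rings have an identity, modules are right modules unless otherwise stated, and noetherian means noetherian on both sides.

Fix a ring $R$ and a chain of ideals $I_1\supseteq I_2\supseteq\cdots$. Put $I_0=R$, $S=\varprojlim R/I_n$ and $K_n=\ker(S\to R/I_n)$. We write $\row{J}{m}$ for the set of rows of length $m$ with entries in $J$. A left submodule of $\row{S}{m}$ is \emph{open} if it contains some $\row{K_n}{m}$. A tuple $x$ of $m$ elements of a module is identified with the map to that module from the free module of rank $m$. Thus $xA$ is defined for any matrix $A$ with $m$ rows.

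A \emph{tower} is a sequence of countably generated projective $R/I_n$-modules $T_n$ with isomorphisms $T_{n+1}/T_{n+1}I_n\to T_n$. We also regard it as the $S$-module $T=\varprojlim T_n$. A \emph{morphism} of towers is a compatible sequence of homomorphisms. Two elements, or two morphisms, are \emph{congruent modulo $I_n$} if their $n$-th components agree.

A countably generated projective module $P$ over $R$ or over $S$ gives a tower $\wh P$ with terms $P\otimes R/I_n$, and homomorphisms induce morphisms. If $P$ is an $R$-module, then $P_S=P\otimes_RS$ is a submodule of $\wh P$. The map $R\to S$ need not be injective. An equality between objects defined over $R$ is always meant over $R$; in any other equality we pass to the towers.

Let $F$ be the free $R$-module of countably infinite rank. Then $\wh F$ is the module of sequences in $S$ that tend to zero.

\begin{Lemma}\label{summand}
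Every tower $T$ is a direct summand of the tower $\wh F$.
\end{Lemma}

\begin{proof}
Choose countably many elements of $T$ whose images generate every $T_n$. They give compatible surjections $\pi_n\colon F/FI_n\to T_n$. A splitting of $\pi_n$ lifts to a map $s\colon T_{n+1}\to F/FI_{n+1}$. The image of $\pi_{n+1}s-1$ lies in $T_{n+1}I_n$, so $\pi_{n+1}s-1=\pi_{n+1}\varepsilon$ for some $\varepsilon\colon T_{n+1}\to FI_n/FI_{n+1}$. Then $s-\varepsilon$ is a splitting of $\pi_{n+1}$ compatible with the given one.
\end{proof}

\begin{Def}
A finitely generated left ideal $J\subseteq I_n$ is \emph{$n$-admissible} if
\begin{itemize}
\item[(T1)] $I_n=J+I_c$ for every $c\ge n$;
\item[(T2)] for every $a$ there is $b$ such that $J\cap I_b\subseteq I_aJ$.
\end{itemize}
The chain is a \emph{trace chain} if, for every $n\ge1$, each finite subset of $I_n$ lies in an $n$-admissible left ideal.
\end{Def}

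\begin{Exs}\label{chains}
(1) The constant chain $I_n=I$ is a trace chain if and only if each finite subset of $I$ lies in a finitely generated left ideal $J\subseteq I$ with $IJ=J$. By \cite[Proposition~2.6]{HP}, this holds if and only if $I$ is the trace of a projective right module.

(2) Suppose that every $I_n$ is finitely generated as a left ideal, and that every product $I_aI_n$ contains a term of the chain. Then $I_n$ is $n$-admissible, so we have a trace chain. This includes every chain of idempotent ideals that are finitely generated on the left.
\end{Exs}

\begin{Lemma}\label{series}
Let $J$ be $n$-admissible. If $b\ge n$ and $J\cap I_b\subseteq I_aJ$, then $I_b\subseteq I_aJ+I_c$ for all $c$, and $K_b\subseteq K_aJ$. In particular, $SJ=K_n$ and every $K_aJ$ is open.
\end{Lemma}

\begin{proof}
By (T1) and the modular law, $I_b=(J\cap I_b)+I_c$ whenever $c\ge b\ge n$. This gives the first claim.

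Choose $b=b_0<b_1<\cdots$ with $J\cap I_{b_t}\subseteq I_{a+t}J$. By the same equality, any $s\in K_b$ is the sum of a series $\sum_tj_t$ with $j_t\in J\cap I_{b_t}$. Let $g_1,\dots,g_r$ generate $J$, and write $j_t=\sum_ir_{ti}g_i$ with $r_{ti}\in I_{a+t}$. Then $s=\sum_i(\sum_tr_{ti})g_i\in K_aJ$. For $a=0$ and $b=n$ we obtain $K_n=SJ$.
\end{proof}

\section{Lifting projective modules from the completion}

In this section $Y$ is a countably generated projective $S$-module, $T$ is a tower, and $X=T\oplus Y$. The main case is $T=0$. A \emph{functional} on $X$ is the restriction of a morphism $T\oplus\wh Y\to S$. When $T=0$, these are all the $S$-linear maps $Y\to S$. For $x\in X^m$ set
\[o(x)=\{vx\mid v\text{ is a functional}\}\subseteq\row{S}{m}.\]
A matrix has its rows in $o(x)$ if and only if it equals $yx$ for a column $y$ of functionals. We call $x$ \emph{open} if $o(x)$ is open.

\begin{Def}\label{big}
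The module $Y$ is \emph{big} if, for every tuple $z$ in $Y$, there is an open element $u\in Y$ such that $o(z,u)=o(z)\times o(u)$.
\end{Def}

The last equality holds whenever some endomorphism of $Y$ fixes $z$ and kills $u$. If $Y$ is big then, by induction, $u$ may be replaced by an open tuple of any given length. Moreover, $z$ may be taken in $X$, by applying the definition to its component in $Y$. For the same reason, a countably generated projective module with a big direct summand is big.

For the next three lemmas, assume that $(I_n)$ is a trace chain and that $Y$ is big.

\begin{Lemma}\label{opening}
Let $z\in X^r$, and let $y\colon X\to S^r$ be a column of functionals. There is an open $\tilde z\in X^r$ with $o(\tilde z)\supseteq o(z)$ such that $\tilde zy$ fixes every element fixed by $zy$. The same holds for elements fixed modulo $I_l$, for any $l$.
\end{Lemma}

\begin{proof}
Take an open $u\in Y^r$ with $o(z,u)=o(z)\times o(u)$, and put $\tilde z=z+u(1-yz)$. The rows of $yz$ lie in $o(z)$, so
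\[o(\tilde z)=o(z)+o(u)(1-yz)=o(z)+o(u).\]
The other claims follow from $1-\tilde zy=(1-uy)(1-zy)$.
\end{proof}

\begin{Lemma}\label{matrix}
Let $x\in X^m$ satisfy $o(x)\supseteq\row{K_n}{m}$, and let $J$ be $n$-admissible. Let $B$ be a finite matrix over $R$ whose rows, viewed over $S$, lie in $o(x)$. There is a finite matrix $A_0$ over $R$ whose rows include those of $B$ and generators of $\row{J}{m}$, such that
\[A_0=y_0x,\qquad x=z_0A_0\]
for a column of functionals $y_0$ and a tuple $z_0$ in $X$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{summand}, $X$ is a direct summand of $\wh F\oplus F_S$. The coordinates of $x$ are rows $\lambda_i\in o(x)$ tending to zero, and every element of $o(x)$ is a convergent sum $\sum s_i\lambda_i$. So $o(x)$ is generated by finitely many $\lambda_i$ together with $\row{K_n}{m}=S\row{J}{m}$. Replace these $\lambda_i$ by rows over $R$ congruent to them modulo $I_n$. Adjoin the rows of $B$ and generators of $\row{J}{m}$. This gives a matrix $A_0$ whose rows generate $o(x)$, so $A_0=y_0x$.

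Write $\lambda_i=\zeta_iA_0$, with $\zeta_i=0$ when $\lambda_i=0$. Since every $K_aJ$ is open, the rows $\zeta_i$ can be chosen to tend to zero. They are then the coordinates of a tuple in $\wh F\oplus F_S$. Its projection $z_0$ to $X$ satisfies $x=z_0A_0$.
\end{proof}

The next lemma is the inductive step of the construction. Its main point is that the equality in (iii) holds over $R$.

\begin{Lemma}\label{step}
Let $x$, $n$, $J$ and $B$ be as in Lemma~\ref{matrix}. Let $\xi\in X$ and $l\ge1$. There are an open tuple $x'\in X^{m'}$, with $m'>m$, and matrices $A$, $B'$ over $R$ such that:
\begin{itemize}
\item[(i)] $x=x'A$, and $\xi$ is congruent modulo $I_l$ to an element of $x'S^{m'}$; if $T=0$, then $\xi\in x'S^{m'}$;
\item[(ii)] the rows of $A$ lie in $o(x)$, and they include the rows of $B$ and generators of $\row{J}{m}$;
\item[(iii)] the rows of $B'$ lie in $o(x')$, and $B'A=A$.
\end{itemize}
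\end{Lemma}

\begin{proof}
Call an endomorphism of $X$ \emph{good} if it fixes $x$ and fixes $\xi$ modulo $I_l$. If $T=0$, we ask that it fix $\xi$.

Take $A_0,y_0,z_0$ from Lemma~\ref{matrix}. By truncating coordinates we find a tuple $p$ and a column of functionals $\omega$ such that $p\omega$ fixes $(1-z_0y_0)\xi$ modulo $I_l$, and fixes it exactly if $T=0$. We may take $p$ of length greater than $m$. Put
\[z_1=(z_0,p),\qquad y=\begin{pmatrix}y_0\\ \omega(1-z_0y_0)\end{pmatrix},\qquad A_1=\begin{pmatrix}A_0\\0\end{pmatrix}.\]
Then $yx=A_1$. Also $z_1y$ is good, because $1-z_1y=(1-p\omega)(1-z_0y_0)$. By Lemma~\ref{opening}, there is $z\in X^r$ such that $zy$ is good and $o(z)\supseteq\row{K_a}{r}$ for some $a$. Note that $(yz)A_1=A_1$ over $S$.

Choose $b\ge a,n$ with $J\cap I_b\subseteq I_aJ$. Let $B_1$ be a matrix over $R$ congruent to $yz$ modulo $I_b$. Its rows lie in $o(z)$, and $Z=A_1-B_1A_1$ has entries in $I_b$. Choose an $n$-admissible left ideal $J'$ containing $J$ and the entries of $Z$. Let $G$ be a finite matrix over $R$ whose rows generate $\row{(J')}{m}$. These rows lie in $o(x)$, so $G=y_Gx$ for a column of functionals $y_G$. Put
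\[A=\begin{pmatrix}A_1\\G\end{pmatrix},\qquad y'=\begin{pmatrix}y\\y_G\end{pmatrix}.\]
Then $y'x=A$, and $(z,0)y'=zy$ is good. Lemma~\ref{opening} gives a tuple $x'$ such that $x'y'$ is good and $o(x')$ contains both $o(z)\times0$ and some $\row{K_{a'}}{m'}$. This proves (i) and (ii).

Consider the left $R$-module
\[L=\{\lambda A\mid \lambda\in\row{R}{m'}\text{ has its image in }o(x')\}\subseteq\row{R}{m}.\]
For (iii), we must show that $L$ contains the rows of $A$. It contains the rows of $B_1A_1$, and it contains $\row{(I_aJ)}{m}$ and $\row{(I_{a'}J')}{m}$. Choose $c\ge b$ with $J'\cap I_c\subseteq I_{a'}J'$. By Lemma~\ref{series}, the entries of $Z$ lie in
\[J'\cap(I_aJ+I_c)=I_aJ+(J'\cap I_c)\subseteq I_aJ+I_{a'}J'.\]
So $L$ contains the rows of $Z$, and hence those of $A_1$. In particular it contains $\row{J}{m}$. Finally, (T1) gives $J'=J+(J'\cap I_c)\subseteq J+I_{a'}J'$, so $L$ contains the rows of $G$.
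\end{proof}

\begin{Th}\label{lifting}
Let $(I_n)$ be a trace chain in a ring $R$, and let $Y$ be a big $S$-module.
\begin{itemize}
\item[(i)] There is a countably generated projective $R$-module $P$ with $P\otimes_RS\cong Y$.
\item[(ii)] For every tower $T$, there is a countably generated projective $R$-module $P$ with $\wh P\cong T\oplus\wh Y$.
\end{itemize}
If every $I_n$ is finitely generated as a left ideal, then in both cases $P$ can be chosen so that
\begin{itemize}
\item[$(*)$] for every $m$, there are $\pi\in P^m$ and $n$ with $\Hom_R(P,R)\pi\supseteq\row{I_n}{m}$.
\end{itemize}
\end{Th}

\begin{proof}
Let $X=T\oplus Y$, with $T=0$ in case (i). Take a countable subset of $X$ that contains generators of $Y$ and lifts of generators of every $T_n$. Let $\xi_1,\xi_2,\dots$ list each of its elements infinitely often.

Start with an open element $x_1$ and with $B_1=0$. Apply Lemma~\ref{step} to $x_k$, $B_k$, $\xi_k$ and $l=k$, and call the resulting objects $x_{k+1}$, $A_k$ and $B_{k+1}$. Let $P$ be the limit of
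\[R^{m_1}\xrightarrow{A_1}R^{m_2}\xrightarrow{A_2}\cdots,\]
with canonical maps $\pi_k\colon R^{m_k}\to P$. The rows of $B_{k+1}$ are rows of $A_{k+1}$. Hence $C_kA_{k+1}A_k=A_k$ for some matrix $C_k$ over $R$. By Whitehead's criterion \cite[Lemma~1.3 and Proposition~1.4]{HP}, these equalities imply that $P$ is projective and that $\Hom_R(P,R)\pi_k$ is generated by the rows of $A_k$.

The equalities $x_k=x_{k+1}A_k$ define a homomorphism $\theta\colon P_S\to X$. The rows of $A_k$ lie in $o(x_k)$, so $x_kc=0$ implies $A_kc=0$ for a column $c$ over $S$. The same implication holds modulo each $I_n$. Thus $\theta$ and all the induced maps $P/PI_n\to T_n\oplus Y/YK_n$ are injective. By Lemma~\ref{step}(i), the induced maps are onto, and so is $\theta$ if $T=0$. This proves (i) and (ii).

If the $I_n$ are finitely generated on the left, we take $J=I_n$ at each step. Then $(*)$ follows from Lemma~\ref{step}(ii), because $m_k\to\infty$.
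\end{proof}

\begin{Rem}
Let $I$ be the trace of a projective module $Q$, and take the constant chain. Then $S=R/I$ and $K_n=0$ for $n\ge 1$. So $u=0$ is allowed in Definition~\ref{big}, and Theorem~\ref{lifting}(i) lifts every countably generated projective $R/I$-module. Projective modules are direct sums of countably generated ones \cite{Kap}. Taking direct sums and adding $Q$, we recover \cite[Theorem~3.1 and Corollary~3.2]{HP}.
\end{Rem}

\section{On the uniqueness of the lifting}

In this section $(I_n)$ is any descending chain of ideals.

\begin{Def}\label{roomy}
A countably generated projective $R$-module $P$ is \emph{roomy} if, for every finite subset of $P$ and every $m$, there are an endomorphism $e$ fixing that subset and an index $n$ with the following property. For all $h\in M_m(I_n)$ and $h'\in M_m(K_n)$ there are homomorphisms
\[R^m\xrightarrow{u}P\xrightarrow{v}R^m,\qquad S^m\xrightarrow{u'}P_S\xrightarrow{v'}S^m\]
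such that $vu=h$, $v'u'=h'$, and the six maps $vu'$, $v'u$, $eu$, $eu'$, $ve$, $v'e$ are zero.
\end{Def}

Let $M=P_0\oplus P$ and $N=Q_0\oplus Q$ be countably generated projective $R$-modules, with $P$ and $Q$ roomy. Consider the $S$-submodules
\[\widetilde M=\wh{P_0}\oplus P_S\subseteq\wh M,\qquad \widetilde N=\wh{Q_0}\oplus Q_S\subseteq\wh N.\]
An isomorphism of towers $\varphi\colon\wh M\to\wh N$ is \emph{tame} if $\varphi(\widetilde M)=\widetilde N$. A \emph{matching} of a tuple $z$ in $M$ consists of homomorphisms $f\colon M\to N$, $g\colon N\to M$ and a tame isomorphism $\varphi$ such that
\[gfz=z,\qquad\varphi z=fz.\]
For tuples $x,z$ in $M$, write $x\ll z$ if $x=zyx$ for some homomorphism $y$ from $M$ to the free module on which $z$ is defined. By the dual basis lemma, for each $x$ there is $z$ with $x\ll z$.

\begin{Lemma}\label{forth}
Let $x\ll x_1\ll z$, and let $(f,g,\varphi)$ be a matching of $z$. Then every tuple $w$ in $M$ has a matching $(f_2,g_2,\varphi_2)$ with $f_2x=fx$.
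\end{Lemma}

\begin{proof}
Write $x_1=zyx_1$ and $x=ex$, where $e=x_1y_0$. Put $z'=fz$. Choose $a\colon R^m\to M$ and $b\colon M\to R^m$ such that $E=ab$ fixes $w$ and $z$. Put
\[A=bw,\qquad C=b(1-e)a.\]
Then $w=aA$ and $CA=b(1-e)w$.

The components of $\varphi a$ in $Q_S$ are $S$-combinations of finitely many elements of $Q$. Apply Definition~\ref{roomy} to $m$ and to these elements, together with the components of $z'$ in $Q$. Extend the resulting endomorphism by the identity of $Q_0$. We obtain an index $n$ and an endomorphism $d$ of $N$ that fixes $\varphi a$ and $z'$. All congruences below are modulo $I_n$.

We first approximate $\varphi E$ and $t=b\varphi^{-1}d$ by maps over $R$. By projectivity, there are $f_0\colon M\to N$ and $t_0\colon N\to R^m$ with $f_0\equiv\varphi E$ and $t_0\equiv t$. We can take $f_0\in d\,\Hom_R(M,N)$ and $t_0\in\Hom_R(N,R^m)\,d$. Set
\[f_1=f_0+(z'-f_0z)y,\qquad t_1=t_0+(bz-t_0z')ygd.\]
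These maps factor through $d$ in the same way. Since $f_0z\equiv z'$ and $t_0z'\equiv bz$, we have $f_1\equiv\varphi E$ and $t_1\equiv t$. Direct substitution gives
\[f_1x_1=fx_1,\qquad t_1f_1x_1=bx_1.\]
Hence $H=bE-t_1f_1$ satisfies $H\equiv0$ and $He=0$. Also $\delta=f_1a-\varphi Ea\equiv0$. Therefore
\[h=Ha\in M_m(I_n),\qquad h'=-t\delta\in M_m(K_n).\]
Factor $h=vu$ and $h'=v'u'$ as in Definition~\ref{roomy}, and extend $v,v'$ by zero on $Q_0$. Then $t$ and $t_1$ kill $u$ and $u'$, while $v$ and $v'$ kill $f_1$, $\varphi a$ and $\delta$.

We next correct the error over $R$. Put
\[f_2=f_1+ub(1-e),\qquad t_2=t_1+v,\qquad g_2=at_2.\]
Clearly $f_2x=f_1x=fx$. As $E$ fixes $(1-e)w$ and $He=0$,
\[hCA=HE(1-e)w=Hw=A-t_1f_1w.\]
It follows that $t_2f_2w=t_1f_1w+hCA=A$, and so $g_2f_2w=w$.

It remains to correct $\varphi$. Put $\theta=t+v'$. Then $\theta(\delta+u')=t\delta+h'=0$. Also $\theta u=0$ and $t_2u'=0$. So each of
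\[\alpha_1=1+(\delta+u')\theta,\qquad\alpha_2=1+uC\theta,\qquad\alpha_3=1-u't_2\]
differs from the identity by a morphism of square zero with image in $\widetilde N$. Thus the $\alpha_i$ are automorphisms of $\wh N$ that map $\widetilde N$ onto itself, and $\varphi_2=\alpha_3\alpha_2\alpha_1\varphi$ is tame. Using $\theta\varphi w=A$, $\theta\alpha_1=\theta$ and $\delta A=f_1w-\varphi w$, we obtain in turn
\[\alpha_1\varphi w=f_1w+u'A,\qquad\alpha_2\alpha_1\varphi w=f_2w+u'A,\qquad\varphi_2w=f_2w.\qedhere\]
\end{proof}

\begin{Th}\label{unique}
Let $R$ be a ring with a descending chain of ideals $(I_n)$.
\begin{itemize}
\item[(i)] If $P$ and $Q$ are roomy and $P\otimes_RS\cong Q\otimes_RS$, then $P\cong Q$.
\item[(ii)] If $P_0$ and $Q_0$ are countably generated projective modules with isomorphic towers, then $P_0\oplus W\cong Q_0\oplus W$ for every roomy module $W$.
\end{itemize}
\end{Th}

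\begin{proof}
Take $P_0=Q_0=0$ in (i), and $P=Q=W$ in (ii). In both cases there is a tame isomorphism $\wh M\to\wh N$. We show that this implies $M\cong N$.

Say that tuples $x$ in $M$ and $x'$ in $N$ are \emph{linked} if $x'=fx$ for a matching $(f,g,\varphi)$ of some $z$ with $x\ll x_1\ll z$. Then $x=gx'$, so $x$ and $x'$ satisfy the same linear relations. The notion is symmetric: $x'\ll fx_1\ll fz$, and $(g,f,\varphi^{-1})$ is a matching of $fz$. The zero elements are linked.

Let $x,x'$ be linked and let $p\in M$. Choose $(x,p)\ll w_1\ll w$. By Lemma~\ref{forth}, $(x,p)$ is linked to $(x',f_2p)$. By symmetry, we can also adjoin any given element of $N$ to $x'$. Adjoin alternately the members of countable generating sets of $M$ and $N$. The result is a pair of generating sequences of $M$ and $N$ with the same linear relations.
\end{proof}

If the chain is constant and its term is the trace of a countably generated projective module $Q$, then $Q^{(\omega)}$ is roomy. For this module, part (ii) is the uniqueness result of \cite[\S2]{HPW}.

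\section{An application: projective modules over noetherian rings}\label{noeth}

A \emph{multiplicative filter} is a set $\F$ of ideals that is closed under products and consists of all ideals containing some term of a chain $I_1\supseteq I_2\supseteq\cdots$. We call the chain a \emph{basis} of $\F$. The completion $S$ depends only on $\F$.

Let $P$ be a countably generated projective module with dual basis $(p_i,\omega_i)_{i\ge1}$. By \cite[Lemmas~5.1 and 5.2]{HP}, an ideal lies in $\I(P)$ if and only if it contains one of the ideals
\[L_k=\sum_{i>k}R\omega_i(P),\]
and for each $k$ there is $k'>k$ with $L_{k'}L_k=L_{k'}$. So $\I(P)$ is a multiplicative filter.

\begin{Prop}\label{room}
Let $P$ be a countably generated projective module, and let $(I_n)$ be a basis of $\I(P)$. If $R$ is right noetherian, then $P$ is roomy. If $R$ is noetherian, then $P_S$ is big.
\end{Prop}

\begin{proof}
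Fix $k$, and let $U=\bigcap_{i\le k}\ker\omega_i$. Since $P/U$ embeds in $R^k$, we have $P=U+U_0$ for a finitely generated submodule $U_0$ containing $p_1,\dots,p_k$. Among the $v\in\sum_iR\omega_i$ that vanish on $U_0$, choose one for which the right ideal $v(P)$ is maximal.

There is a finitely generated $U_1\supseteq U_0$ with $v(U_1)=v(P)$, and there is $l$ with $\omega_i(U_1)=0$ for $i>l$. For $i>l$ and $r\in R$, the right ideal $(v+r\omega_i)(P)$ contains $v(P)$, so it equals $v(P)$. Hence $L_l\subseteq v(P)=v(U)$. So there is a tuple $u$ in $U$ such that the entries of $vu$ generate a right ideal containing $L_l$.

Repeat this with $k$ replaced by a larger $k'$ such that $v\in\sum_{i\le k'}R\omega_i$ and $u$ has entries in $\sum_{i\le k'}p_iR$, and continue in this way. Put $e=\sum_{i\le k}p_i\omega_i$. We obtain maps $v_t\colon P\to R$, tuples $u_t$ and indices $n_t$, for $t\ge1$, such that
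\[eu_t=0,\qquad v_te=0,\qquad v_su_t=0\quad(s\ne t),\]
and every element of $I_{n_t}$ equals $v_tu_tc$ for a column $c$ over $R$. By the right-hand versions of Examples~\ref{chains}(2) and Lemma~\ref{series}, $K_{n_t}=I_{n_t}S$. So every element of $K_{n_t}$ has the same form with $c$ over $S$. For large $k$, the map $e$ fixes any given finite subset of $P$ or of $P_S$.

Given $m$, let $n=\max(n_1,\dots,n_{2m^2})$. For $h\in M_m(I_n)$, assign distinct indices $t(i,j)\le m^2$ to its entries, and write $h_{ij}=v_{t(i,j)}u_{t(i,j)}c_{ij}$. Then $h=vu$, where $u$ has $j$-th entry $\sum_iu_{t(i,j)}c_{ij}$ and $v$ has $i$-th entry $\sum_jv_{t(i,j)}$. Factor $h'\in M_m(K_n)$ in the same way, using the next $m^2$ indices. This shows that $P$ is roomy.

Suppose that $R$ is also left noetherian. Choose a maximal left ideal among those of the form $Rg_1+\dots+Rg_r$, with $r\ge1$ and $g_t\in I_{n_t}$. It contains $I_{n_{r+1}}$. Write $g_t=v_tu_tc_t$, and put $u=\sum_{t\le r}u_tc_t$. Then $eu=0$ and $v_tu=g_t$. So in $P_S$ we have $o(u)\supseteq SI_{n_{r+1}}=K_{n_{r+1}}$. Hence $P_S$ is big.
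\end{proof}

\begin{Lemma}\label{filter}
Let $R$ be noetherian, and let $(I_n)$ be a basis of a multiplicative filter $\F$. If a countably generated projective module $P$ satisfies $(*)$ and every $P/PI_n$ is finitely generated, then $\I(P)=\F$.
\end{Lemma}

\begin{proof}
We have $\F\subseteq\I(P)$. Suppose that the inclusion is proper, and let $L$ be maximal in $\I(P)\setminus\F$. Since $\F$ is closed under products, $L$ is prime. Given $m$, take $\pi$ and $n$ from $(*)$. As $I_n\not\subseteq L$, Goldie's theorem gives $c\in I_n$ that is regular modulo $L$. The scalar matrix $c1_m$ factors through $\pi$, so $\pi$ embeds $(R/L)^m$ in $P/PL$. This is impossible for large $m$, because $P/PL$ has finite Goldie dimension.
\end{proof}

\begin{Th}\label{classification}
Let $R$ be a noetherian ring, and let $\F$ be a multiplicative filter with completion $S$. Then $P\mapsto P\otimes_RS$ is a bijection between the isomorphism classes of
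\begin{itemize}
\item[(a)] countably generated projective $R$-modules $P$ with $\I(P)=\F$, and
\item[(b)] big $S$-modules $Y$ such that every $Y/YK_n$ is finitely generated.
\end{itemize}
Every countably generated projective $R$-module appears in (a) for exactly one $\F$.
\end{Th}

\begin{proof}
The map is well defined by Proposition~\ref{room}. It is injective by that proposition and Theorem~\ref{unique}(i). A basis of $\F$ is a trace chain by Examples~\ref{chains}(2), so the map is onto by Theorem~\ref{lifting}(i) and Lemma~\ref{filter}. The last claim holds because $\I(P)$ is a multiplicative filter.
\end{proof}

When $\F$ has a least element, this is P\v r\'\i hoda's classification of fair sized modules. In general, the following can be said in terms of finitely generated modules alone.

\begin{Cor}\label{stable}
Let $P$, $Q$ and $W$ be countably generated projective modules over a noetherian ring. Form towers with respect to a basis of $\F=\I(W)$.
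\begin{itemize}
\item[(i)] For every tower $T$ of finitely generated modules, there is a countably generated projective module $P'$ with $\I(P')=\F$ and $\wh{P'}\cong T\oplus\wh W$.
\item[(ii)] If $\wh P\cong\wh Q$, then $P\oplus W\cong Q\oplus W$.
\item[(iii)] If $\I(P)=\I(Q)=\F$ and $\wh P\cong\wh Q$, then $P\oplus P\cong P\oplus Q\cong Q\oplus Q$, and $P^r\cong Q^r$ for every $r\ge2$.
\end{itemize}
\end{Cor}

\begin{proof}
By Proposition~\ref{room}, $W_S$ is big and $W$ is roomy. So (i) follows from Theorem~\ref{lifting}(ii) and Lemma~\ref{filter}, and (ii) follows from Theorem~\ref{unique}(ii). For (iii), apply (ii) with $W=P$ and with $W=Q$, and replace the summands of $P^r$ one at a time.
\end{proof}

\begin{Rem}
The proofs of (ii) and (iii), and of the injectivity in Theorem~\ref{classification}, use only that $R$ is right noetherian. We have not determined the range of the invariant for one-sided noetherian rings.
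\end{Rem}

\section{The finitely generated factors are not enough}\label{example}

We show that $W$ cannot be omitted from Corollary~\ref{stable}(i) or (ii), and that (iii) fails for $r=1$. The ring in the next lemma is a variation on Nagata's noetherian ring of infinite dimension \cite{Nag}. The modules come from tangent bundles of spheres, with free summands given by the Hurwitz--Radon construction; compare \cite{GP}.

\begin{Lemma}\label{nagata}
There is a countable commutative noetherian domain $D\supseteq\mathbb Q$ with the following properties.
\begin{itemize}
\item[(i)] For every even $n$, some projective $D$-module of rank $n$ has no nonzero free direct summand.
\item[(ii)] For every $r$, there is a finitely generated projective $D$-module $G_r$ such that $G_r\oplus D^r$ is not free and $G_r\oplus D^{r+1}$ is free.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $C$ be the polynomial ring over $\mathbb Q$ in disjoint groups of variables $x_n=(x_{n0},\dots,x_{nn})$, $n\ge1$. Put $q_n=\sum_ix_{ni}^2$ and $t_n=q_n-1$. Let $\Sigma_n$ be the set of polynomials that are congruent modulo $t_n$ to a nonzero polynomial not involving $x_n$. It is multiplicatively closed and does not contain $0$. The ring $\Sigma_n^{-1}C$ is noetherian, as it is a localization of a polynomial ring in $x_n$ over a field. Put $\Sigma=\bigcap_n\Sigma_n$ and $D=\Sigma^{-1}C$.

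We claim that an ideal $\mathfrak a$ of $C$ that meets every $\Sigma_n$ also meets $\Sigma$. A nonzero element of $\mathfrak a$ lies in almost all $\Sigma_n$. So we can choose $b_n\in\mathfrak a\cap\Sigma_n$ with only finitely many distinct $b_n$. Choose $l\ge1$ so that they involve only $x_1,\dots,x_l$, and put
\[b=\sum_{n\le l}b_n\prod_{j\le l,\ j\ne n}t_j\in\mathfrak a.\]
For $n\le l$, reduction modulo $t_n$ shows that $b\in\Sigma_n$. For $n>l$, the polynomial $b$ is nonzero and does not involve $x_n$. So $b\in\Sigma$, as claimed.

Now let $\mathfrak a$ be any nonzero ideal of $C$. A nonzero element of $\mathfrak a$ is a unit in almost all $\Sigma_n^{-1}C$. Hence some finitely generated ideal $\mathfrak b\subseteq\mathfrak a$ has $\Sigma_n^{-1}\mathfrak b=\Sigma_n^{-1}\mathfrak a$ for all $n$. For $c\in\mathfrak a$, the ideal $(\mathfrak b:c)$ meets every $\Sigma_n$, so it meets $\Sigma$. Thus $\mathfrak aD=\mathfrak bD$, and $D$ is noetherian.

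As $q_n\in\Sigma$, the row $x_n$ defines a surjection $D^{n+1}\to D$. Its kernel $E_n$ satisfies $E_n\oplus D\cong D^{n+1}$. A basis of $E_n$, or a splitting of a free summand, is defined over $C[b^{-1}]$ for some $b\in\Sigma$. Write $b\equiv f\pmod{t_n}$, where $f\ne0$ does not involve $x_n$. Give the variables outside $x_n$ rational values at which $f$ does not vanish. This maps $C[b^{-1}]$ to the ring of continuous real functions on the $n$-sphere, and the kernel of the row $x_n$ becomes the module of tangent vector fields.

An even-dimensional sphere has no nowhere vanishing vector field, which gives (i). The $n$-sphere is not parallelizable for $n>7$ \cite{BM}, so $E_n$ is not free for $n>7$.

Let $n+1=2^l$ with $l\ge\max(r,4)$. Consider the Clifford algebra on $l$ anticommuting generators of square $-1$. On its monomial basis, left multiplication by the generators gives anticommuting, skew-symmetric, orthogonal integer matrices $\Gamma_1,\dots,\Gamma_l$ of size $n+1$. Regard $x_n$ as a column. The vectors $x_n,\Gamma_1x_n,\dots,\Gamma_rx_n$ are pairwise orthogonal, and the square length of each is the unit $q_n$. Therefore $E_n\cong G_r\oplus D^r$ for some $G_r$, which gives (ii).
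\end{proof}

\begin{Th}\label{counter}
There are a countable noetherian domain $R$ and a multiplicative filter $\F$, with a basis of idempotent ideals, such that:
\begin{itemize}
\item[(i)] there are $2^{\aleph_0}$ pairwise non-isomorphic countably generated projective modules $P$ with $\I(P)=\F$ whose towers are all isomorphic;
\item[(ii)] some tower of finitely generated modules is not the tower of any countably generated projective module $P$ with $\I(P)=\F$.
\end{itemize}
\end{Th}

\begin{proof}
Let $R=D\otimes_{\mathbb Q}U(\mathfrak{sl}_2(\mathbb Q))$. By the Poincar\'e--Birkhoff--Witt theorem, it is a countable noetherian domain. Let $I_n$ be the ideal generated by the common annihilator in $U(\mathfrak{sl}_2(\mathbb Q))$ of the simple modules of dimensions $1,\dots,n$. It is idempotent by complete reducibility; see \cite[Theorem~7.1]{HP}. Let $\F$ have basis $(I_n)$. Then
\[S=\prod_{d\ge1}M_d(D),\qquad K_n=\prod_{d>n}M_d(D).\]
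By Morita equivalence, a tower amounts to a sequence of countably generated projective $D$-modules indexed by $d$. We call them its components. The $d$-th component of $S$ is $D^d$.

(i) The $S$-module $\bigoplus_{j\ge0}K_j$ is countably generated and projective, and its $d$-th component is $D^{d^2}$. It is big: take for $u$ the idempotent generator of a summand $K_j$ in which $z$ has zero coordinates.

Let $\sigma$ be a set of positive integers. Let $Z_d$ be the $M_d(D)$-module corresponding to $G_{d^2}$ if $d\in\sigma$, and to the free $D$-module of the same rank otherwise. By Theorem~\ref{classification}, there is $Q_\sigma$ with $\I(Q_\sigma)=\F$ and
\[Q_\sigma\otimes_RS\cong\bigoplus_{j\ge0}K_j\oplus\bigoplus_{d\ge1}Z_d.\]
The $d$-th component of its tower is free if and only if $d\notin\sigma$. So the $Q_\sigma$ are pairwise non-isomorphic.

Put $P_\sigma=R\oplus Q_\sigma$. Then $\I(P_\sigma)=\F$, and all components of the tower of $P_\sigma$ are free, with ranks independent of $\sigma$. So these towers are isomorphic. Each $P_\sigma$ is a countable set, so it has only countably many quotients by cyclic submodules. Hence each isomorphism class contains $P_\sigma$ for only countably many $\sigma$, and there are $2^{\aleph_0}$ classes.

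(ii) Take as $d$-th component a projective module of rank $2d^2$ with no nonzero free summand. If $\I(P)=\F$, then $P_S$ has an open element by Proposition~\ref{room}. So the $d$-th component of $\wh P$ has $D^d$ as a direct summand for large $d$.
\end{proof}

The terms of the tower in (ii) have rank $2d$ over $M_d(D)$, which tends to infinity. The free modules of the same ranks do occur, by Theorem~\ref{classification} applied to $\bigoplus_{j\ge0}(K_j\oplus K_j)$. So no condition on ranks can describe the towers that occur over a general noetherian ring.

\section{An application to FCR algebras}\label{fcr}

Let $R$ be a noetherian algebra over a field, all of whose finite dimensional modules are semisimple. Noetherian FCR-algebras have this property. Let $\Omega$ be the set of isomorphism classes of finite dimensional simple modules. For $V\in\Omega$, put $R_V=R/\mathrm{ann}(V)\cong V^{d_V}$. For a countably generated projective module $P$, let $\mu_P(V)\in\mathbb N_0\cup\{\infty\}$ be the multiplicity of $V$ in $P\otimes_RR_V$.

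\begin{Th}\label{fcrth}
Consider the countably generated projective modules $P$ such that every ideal in $\I(P)$ has finite codimension. The map $P\mapsto\mu_P$ is a bijection from their isomorphism classes to the functions $\mu\colon\Omega\to\mathbb N_0\cup\{\infty\}$ such that $\{V\mid\mu(V)\le md_V\}$ is finite for every $m$.
\end{Th}

\begin{proof}
The ideals of finite codimension are the finite intersections of the ideals $\mathrm{ann}(V)$, and the product of two of them is their intersection. So the multiplicative filters of such ideals correspond to the countable subsets $\Omega_0\subseteq\Omega$, and $S=\prod_{V\in\Omega_0}R_V$. The subset corresponding to $\I(P)$ is $\{V\mid\mu_P(V)<\infty\}$. By Theorem~\ref{classification}, it remains to classify the big $S$-modules $Y$ with finite multiplicities.

The ring $S$ is von Neumann regular, so $Y=\bigoplus_iY_i$ with $Y_i$ finitely generated \cite{Kap}. Finitely generated projective $S$-modules are classified by their multiplicity functions, and these are exactly the functions bounded by a multiple of $d_V$. Let $\alpha_i$ be the function of $Y_1\oplus\dots\oplus Y_i$. An open tuple of length $m$ lies in one of these partial sums, and then $\alpha_i(V)\ge md_V$ for almost all $V$. So the growth condition is necessary.

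Let $Y'$ be another big module with the same multiplicities, and define $\beta_j$ for it in the same way. The preceding estimate shows that each $\alpha_i$ is bounded by some $\beta_j$ outside a finite set. Increasing $j$, it is bounded everywhere. By symmetry, there is a cofinal sequence $\alpha_{i_1}\le\beta_{j_1}\le\alpha_{i_2}\le\cdots$. Both $Y$ and $Y'$ are direct sums of the modules corresponding to its first term and its successive differences. Hence $Y\cong Y'$.

Conversely, let $\mu$ satisfy the growth condition. Then $\Omega_0=\{V\mid\mu(V)<\infty\}$ is countable. Let $\varepsilon_j\in S$ be the central idempotent supported on the cofinite subset of $\Omega_0$ where $\mu(V)\ge jd_V$. Let $r_V$ be the remainder of $\mu(V)$ modulo $d_V$. The module $\bigoplus_{j\ge1}\varepsilon_jS\oplus\bigoplus_{V\in\Omega_0}V^{r_V}$ is big and has multiplicities $\mu$.
\end{proof}

\begin{Ex}
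Let $R=U(\mathfrak{sl}_2(\mathbb C))$, with Casimir element $c$. Its prime ideals of infinite codimension are $0$ and the ideals $(c-\lambda)R$. So if $\I(P)$ contains an ideal of infinite codimension, then $L_k\subseteq(c-\lambda)R$ for some $k$ and $\lambda$. The equality $L_{k'}=L_{k'}L_k$ gives $L_{k'}\subseteq\bigcap_r(c-\lambda)^rR=0$, so $P$ is finitely generated. Thus Theorem~\ref{fcrth} covers all countably generated projective modules that are not finitely generated. They correspond to the sequences $(\mu_d)_{d\ge1}$ in $\mathbb N_0\cup\{\infty\}$ with $\mu_d/d\to\infty$.
\end{Ex}

\end{document}
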